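# The second-order term in the tiling threshold for ordered graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freschi and Treglown, completing work of Balogh, Li and Treglown, determined up to $o(n)$ the minimum degree that forces a perfect $H$-tiling in an $n$-vertex ordered graph. We replace $o(n)$ by a Turán-type function of $H$, which is always $O(n^{1-2/|H|})$ and is bounded for ordered matchings. The new bound is attained up to a constant factor in each of the three cases of their theorem. Thus, unlike in the Kühn–Osthus theorem, the error term can be unbounded. We also settle their conjecture on almost perfect tilings: it holds for interval chromatic number $2$ and fails for every larger value.

## 1. Introduction

An *ordered graph* has a linearly ordered vertex set, and copies must preserve the order. Throughout, $H$ is an ordered graph on $[h]$ with at least one edge. An *$H$-tiling* is a set of disjoint copies of $H$; it is *perfect* if it covers every vertex. For $h\mid n$, let $\delta_<(H,n)$ be the least minimum degree that forces a perfect $H$-tiling in an $n$-vertex ordered graph.

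We recall the definitions from [FT].

- An *interval $\ell$-colouring* is a partition $I_1<\dots<I_\ell$ of $[h]$ into independent, possibly empty, intervals. The least possible $\ell$ is $r=\chi_<(H)$.
- A complete multipartite graph $B$ is a *bottlegraph* of $H$ if, for every arrangement of its parts as intervals, some uniform blow-up of $B$ has a perfect $H$-tiling. If $B$ has $k$ parts, the smallest of size $s$, put $\chi_{cr}(B)=(k-1)|B|/(|B|-s)$. We write $\chi=\chi^*_{cr}(H)$ for the infimum of $\chi_{cr}(B)$ over all bottlegraphs of $H$.
- $H$ has a *local barrier* if there are $i\ne j$ in $[r+1]$ such that every interval $(r+1)$-colouring with $|I_i|=1$ has an edge between $I_i$ and $I_j$.

Put $\hat\chi=\max\{\chi,r\}$ if $H$ has a local barrier, or if $r=2$ and neither $1$ nor $h$ is isolated. Otherwise put $\hat\chi=\chi$.

### Previous results

The best general estimate I know of is
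$$\delta_<(H,n)=(1-1/\hat\chi)n+o(n).$$
For $r=2$ this is due to Balogh, Li and Treglown [BLT]. For $r\ge3$ it is the main theorem of Freschi and Treglown [FT], which has three cases:

- (i) $\chi\ge r$;
- (ii) $\chi<r$ and $H$ has a local barrier;
- (iii) $\chi<r$ and $H$ has no local barrier.

Lang [La] rederived these results from a general framework, again with error $o(n)$.

For unordered graphs, Kühn and Osthus [KO] determined the threshold up to $O(1)$. Shokoufandeh and Zhao [SZ] showed that at the critical degree all but $O(1)$ vertices can be covered. Freschi and Treglown conjectured the ordered analogue [FT, Conjecture 15.1]: if $\delta(G)\ge(1-1/\chi)n$, then some $H$-tiling misses only $O(1)$ vertices. The known bound was $o(n)$ [BLT].

### New results

Let $\mathrm{ex}_<(n,F)$ be the maximum number of edges in an $F$-free ordered graph on $n$ vertices. For independent intervals $I<J$ of $H$ with an edge between them, delete the isolated vertices of $H[I\cup J]$. Let $\mathcal F(H)$ be the family of graphs so obtained, and set
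$$z_H(n)=1+\max_{F\in\mathcal F(H)}\frac{\mathrm{ex}_<(n,F)}{n}.$$

**Theorem 1.** *For every $H$ there is $C$ such that, whenever $h\mid n$,*
$$(1-1/\hat\chi)n-1\le\delta_<(H,n)\le(1-1/\hat\chi)n+Cz_H(n).$$

Known Turán bounds give $z_H(n)=O(n^{1-2/h})$ for every $H$ [KST, PT]. They give $z_H(n)\le n^{1-1/\Delta+o(1)}$ if $H$ has maximum degree $\Delta$ [JJMM], and $z_H(n)=O(1)$ if $H$ is a matching [MT, KlM].

**Theorem 2.** *For every $H$ there is $C$ such that the following hold for every $n$-vertex ordered graph $G$.*

*(a) If $\delta(G)\ge(1-1/\chi)n+Cz_H(n)$, then some $H$-tiling misses at most $C$ vertices.*

*(b) If $\delta(G)\ge(1-1/\chi)n$, then some $H$-tiling misses at most $Cz_H(n)$ vertices.*

*If $r=2$, both statements hold with $z_H(n)$ replaced by $1$.*

**Theorem 3.** *Let $r\ge3$. Let $F$ have no isolated vertices, with $\chi_<(F)=2$ and $\mathrm{ex}_<(n,F)/n\to\infty$. In each of the cases (i), (ii), (iii) there is an $H$ with $\chi_<(H)=r$ and $z_H(n)=1+\mathrm{ex}_<(n,F)/n$ such that, for large $n$ divisible by $h$,*
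$$\delta_<(H,n)=(1-1/\hat\chi)n+\Theta(z_H(n)).$$
*Moreover, there are ordered graphs with $\delta(G)\ge(1-1/\chi)n$ in which every $H$-tiling misses $\Omega(z_H(n))$ vertices.*

*For $F=K_{s,s}$ with $s\ge2$, these conclusions also hold for the complete $r$-partite ordered graph $H=K_r(s)$ with parts of size $s$.*

So the conjecture is true for $r=2$ and false for every $r\ge3$. For example, by [KST, PT, Br], for all $r\ge3$,
$$\delta_<(K_r(2),n)=\Big(1-\frac1r\Big)n+\Theta(n^{1/2}),\qquad \delta_<(K_r(3),n)=\Big(1-\frac1r\Big)n+\Theta(n^{2/3}).$$
By [ARS], every order $n^{1-1/s}$ with $s\ge2$ occurs as a second-order term. I do not claim that $z_H$ is the true order for every individual $H$.

Turán-type error terms were found for hypergraph tilings in [GHZ, HLM]. Our extraction of nearly independent sets follows [KSS, KO], and duality was applied to Komlós's tiling theorem in [HHP]. Connectors and lattices of index vectors come from [LM, KeM, Ha]. The constructions perturb the barriers of [BLT, FT].

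## 2. Preliminaries

Write $z=z_H$, and fix an interval $r$-colouring $V_1<\dots<V_r$ of $H$. The set of *non-neighbours* of $v$ is $\overline N(v)=V(G)\setminus N(v)$; it contains $v$. A vertex set is *tileable* if it spans a perfect $H$-tiling. Hierarchies of constants are chosen from right to left.

Suppose $\chi_<(F)=2$ and $F$ has no isolated vertices. No edge of $F$ lies entirely before another, so placing $F$-free graphs one after another gives an $F$-free graph. Also, $\mathrm{ex}_<(n,F)/\binom n2$ is non-increasing, by averaging. Hence, for $n\ge2$,
$$z(m)\le2z(n)\quad(m\le n),\qquad z(m)\le3z(n)\quad(n\le m\le2n).\tag{1}$$
For $y>1$, the condition $\delta(G)\ge(1-1/y)n+Cz(n)$ forces $n\ge C$. By (1), it survives the deletion of up to $C/2$ vertices, with $C/4$ in place of $C$. We use both facts without comment.

### Profiles

The *profile* of an interval colouring is $(|I_1|,\dots,|I_\ell|)$. A complete multipartite ordered graph is tileable exactly when its vector of part sizes is a sum of profiles. Let $\mathcal C_\ell$ be the cone generated by the profiles of length $\ell$.

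**Lemma 4.** *The number $\chi$ is rational and exceeds $r-1$. Every $x\in[0,1]^\ell$ with coordinate sum $\chi$ lies in $\mathcal C_\ell$.*

*Proof.* Call $y\ge1$ *feasible* if $\{x\in[0,1]^\ell:\sum x_i=y\}\subseteq\mathcal C_\ell$ for all $\ell$. By scaling, the feasible set is closed upwards.

Write $y=k-1+\sigma$ with $0\le\sigma\le1$. Apart from zero coordinates, the vertices of these polytopes are the permutations of $(1,\dots,1,\sigma)$. So $y$ is feasible exactly when these permutations lie in $\mathcal C_k$. For rational $\sigma>0$, this says that a complete $k$-partite graph with these proportions is a bottlegraph. Its critical chromatic number is $y$.

By [FT, Proposition 5.1], only bottlegraphs of this shape are needed in the definition of $\chi$. Thus $\chi$ is the infimum of the feasible numbers. For each $k$ the feasible $\sigma$ form a rational polytope, so the infimum is rational and attained. Finally, $r-1$ is infeasible since there are no profiles of length $r-1$. ∎

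### Embedding lemmas

Fix $\ell\ge2$, positive integers $t,M$, and $\gamma>0$. Let $G$ be an ordered graph on at most $n$ vertices, with $n$ large, whose vertices are coloured arbitrarily with at most $M$ colours. Let $\mathcal Q$ be a family of $\ell$-cliques of $G$.

The *type* of a clique is its sequence of colours, read from left to right. A type $\tau$ is *realisable* if, for every interval $\ell$-colouring $I_1<\dots<I_\ell$, some copy of $H$ has all of $I_j$ coloured $\tau_j$, for every $j$.

Cut $V(G)$ into at most $b=\lceil4\ell^2/\gamma\rceil$ intervals, called *blocks*, of size at most $2n/b$. A *cell* is a nonempty intersection of a block with a colour class. For $p\in\{1,2\}$, a *$p$-frame* consists of:

- a set $P\subseteq[\ell]$ of $p$ *holes*;
- cells $Y_1,\dots,Y_\ell$, with $Y_i<Y_j$ whenever $i<j$ and $\{i,j\}\ne P$;
- pairwise completely joined $t$-sets $S_j\subseteq Y_j$ for $j\notin P$.

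Its type is the sequence of colours of its cells. A $p$-clique *fits* the frame if its vertices lie, in order, in the cells indexed by $P$ and are adjacent to all of $\bigcup S_j$. There are $O(n^{t(\ell-p)})$ frames.

**Lemma 5.** *A $p$-clique lying in at least $\gamma n^{\ell-p}$ members of $\mathcal Q$ fits $\Omega(n^{t(\ell-p)})$ frames whose type is that of a member of $\mathcal Q$.*

*Proof.* The case $\ell=p$ is trivial. Otherwise, discard the members in which a vertex outside the given clique shares a block with another vertex. This discards at most $\ell(2n/b)n^{\ell-p-1}\le\gamma n^{\ell-p}/2$ members.

A positive proportion of the rest have the same cells, with the given clique in the same positions. Removing that clique from each gives an $(\ell-p)$-partite $(\ell-p)$-uniform hypergraph with $\Omega(n^{\ell-p})$ edges. By supersaturation [ES], it has $\Omega(n^{t(\ell-p)})$ complete partite subhypergraphs with parts of size $t$. ∎

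**Lemma 6.** *There is $C=C(H,\ell,t,M,\gamma)$ with the following properties.*

*(a) Let $U$ be a set of at least $C$ vertices, each in at least $\gamma n^{\ell-1}$ members of $\mathcal Q$. Then there are pairwise completely joined monochromatic $t$-sets $S_1<\dots<S_\ell$, one of them inside $U$, whose colours form the type of a member of $\mathcal Q$.*

*(b) Let $1\le m\le n$. Suppose a set of at most $m$ vertices spans at least $Cmz(n)$ edges that each lie in at least $\gamma n^{\ell-2}$ members of $\mathcal Q$. Then the type of some member of $\mathcal Q$ is realisable in $G-Z$ for every $Z$ with $|Z|\le t$.*

By averaging, (a) applies whenever $|\mathcal Q|=\Omega(n^\ell)$.

*Proof.* (a) By Lemma 5, one frame of a suitable type is fitted by $\Omega(|U|)\ge t$ vertices of $U$.

(b) Use frames with sets of size $t+h$. One frame of a suitable type, with holes $i<j$, is fitted by a positive proportion of the given edges. Fix $Z$ and an interval colouring $I_1<\dots<I_\ell$.

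Discard the at most $tm$ fitting edges that meet $Z$. By a random bipartition, retain at least a quarter of the rest so that their set $L$ of left ends and their set $R$ of right ends are disjoint. It suffices to embed $H[I_i\cup I_j]$ with $I_i$ in $L$ and $I_j$ in $R$, since the frame supplies the other classes.

We first make room for isolated vertices. The *window* of $u\in L$ is the interval from its $h$th predecessor in $L$ to its $h$th successor in $L$. Define windows for $R$ likewise. Discard the at most $4hm$ edges at vertices with no window. Every point lies in at most $4h+2$ windows, so at most $(4h+1)m$ pairs of windows intersect. Discard the corresponding edges too.

Select each vertex that has a window independently with probability $1/2$. Keep a selected vertex if the left end of its window lies in no other selected vertex's window. Kept vertices have disjoint windows, and each remaining edge has both ends kept with probability at least $2^{-8h-4}$. For large $C$, some outcome keeps more than $2mz(n)$ edges.

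If $H[I_i\cup I_j]$ has no edge, embed it in the two windows of any kept edge. Otherwise let $F\in\mathcal F(H)$ be its non-isolated part. By (1), the kept edges contain $F$, necessarily with its left class in $L$ and its right class in $R$. Insert the isolated vertices using the windows of this copy. ∎

**Remark.** If in (b) we only require colourings in which one of the two hole classes has size at most $1$, then $Cm$ edges suffice. Indeed, $F$ is then a star, and $\mathrm{ex}_<(m,F)\le hm$.

## 3. A non-extremal tiling lemma

This section concerns unordered graphs. Let $\rho>1$ be rational, $k=\lceil\rho\rceil$ and $\sigma=\rho-k+1$. When $t$ and $\sigma t$ are integers, a *$(\rho,t)$-bottle* is a complete $k$-partite graph with part sizes $t,\dots,t,\sigma t$.

An $N$-vertex graph is *$(\varepsilon,\eta)$-good* if every $\overline N(v)$ has at most $(1/\rho+\varepsilon)N$ vertices and contains at most $(1/\rho^2-\eta)N^2$ ordered non-adjacent pairs.

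**Lemma 7.** *Given $\rho$ and $\eta>0$, there is $\varepsilon>0$ such that for all $b,t$ there is $C$ with the following property. Every $(\varepsilon,\eta)$-good graph with $b$-coloured vertices has disjoint $(\rho,t)$-bottles with monochromatic parts covering all but at most $C$ vertices.*

*Proof.* Take $\varepsilon\ll\varepsilon_1\ll\zeta\ll\theta\ll\eta,\sigma,1/k$.

**Step 1: a fractional statement.** Let $R$ be a graph on $m$ vertices, with $m$ large, and put $a=m/\rho$. Suppose that every vertex has at most $(1+\zeta/k)a$ non-neighbours, and that every set of at least $(1-2\theta)a$ vertices spans an edge. A *weighted clique* is a $k$-clique with vertex weights $1,\dots,1,\sigma$. We claim that the all-ones vector is a nonnegative combination of weighted cliques.

If not, Farkas' lemma gives $w\in\mathbb R^{V(R)}$ with negative sum and with nonnegative inner product with every weighted clique. List the vertices by non-decreasing $w$, and give the $j$th vertex *position* $j/a$.

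Form $Q_0=v_1\dots v_k$ greedily, always taking the first common neighbour of the earlier vertices. Then $v_1$ is the first vertex, and $v_{j+1}$ has position at most $j+\zeta$. For $1\le i<k$, form $Q_i$ in the same way, except that $v_iv_{i+1}$ is any edge among the common neighbours of $v_1,\dots,v_{i-1}$ of position at most $i-\theta$. There are at least $(1-2\theta)a$ such common neighbours. In each clique give $v_k$ weight $\sigma$. Note that $v_j$ always has position at most $j-\theta$.

For a position $x$, let $g_i(x)$ be the weight of $Q_i$ at positions at most $x$, minus $x$.

- If $x\ge k-1+\zeta$, then all $g_i(x)\ge0$.
- If $j-\theta\le x<j+\zeta$ with $1\le j<k$, then all $g_i(x)\ge-\zeta$, and $g_j(x)\ge\sigma-\zeta$.
- Otherwise $g_0(x)\ge\theta$ and all $g_i(x)\ge-1$.

Let $\mu$ be the convex combination with coefficient $1-\theta/2$ on $Q_0$ and $\theta/(2k-2)$ on each other $Q_i$. Then $\mu$ has total weight $\rho$, and weight at least $x$ up to each position $x$. Summation by parts gives $\langle\mu,w\rangle\le\sum_vw(v)/a<0$, a contradiction.

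**Step 2: almost all vertices.** We show that for every $\xi>0$, all but $\xi N$ vertices of a sufficiently large $(\varepsilon_1,\eta/2)$-good graph can be covered.

Every set $S$ of at least $(1-3\theta)N/\rho$ vertices spans at least $\theta N^2$ edges. Otherwise a vertex of minimum degree in $S$ would have $(1/\rho^2-O(\theta))N^2$ non-adjacent pairs among its non-neighbours.

Apply the degree form of the regularity lemma [KS] with parameters $\varepsilon'\ll d\ll\varepsilon_1,\xi,1/b,1/t$. The reduced graph satisfies the hypotheses of Step 1. Let $L$ be the cluster size. For each weighted clique with coefficient $y$, greedily embed $\lfloor(1-\xi/2)yL/t\rfloor$ bottles in its clusters.

At every stage each cluster has at least $\xi L/(2b)$ unused vertices of one colour. So the slicing and key lemmas [KS] provide the next bottle. At most $(\xi/2+\varepsilon')N+O(1)$ vertices remain.

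**Step 3: a bounded remainder.** Take $1/C\ll1/p\ll\varepsilon,1/b,1/t$. Suppose that a largest family of disjoint bottles with monochromatic parts misses more than $C$ vertices. By Step 2 it misses at most $\varepsilon N$. Fix a set $X$ of $\lfloor\varepsilon p\rfloor$ missed vertices. Sample $p$ bottles of the family independently and uniformly, and let $U$ be their union. With probability close to $1$ they are distinct.

For a vertex $v$, consider the two densities in the definition of goodness, measured in the sample. Their expectations are within $O(\varepsilon)$ of their values in the whole graph. Changing one sampled bottle changes them by at most $2/p$. By the bounded differences inequality, they deviate by more than $\varepsilon$ with probability $e^{-\Omega(\varepsilon^2p)}$.

Take a union bound over the $O(p)$ vertices of $X\cup U$, conditioning on the bottle containing $v$ when $v\in U$. For some sample, $X\cup U$ induces an $(\varepsilon_1,\eta/2)$-good graph. Step 2 with $\xi=\varepsilon/(4\rho t)$ covers all but at most $\varepsilon p/2<|X|$ of its vertices. This contradicts maximality. ∎

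## 4. Proof of Theorem 2

Let $k=\lceil\chi\rceil$ and $\sigma=\chi-k+1$. Fix a large integer $g$ with $\chi g\in\mathbb N$. By Lemma 4 there is $\lambda\in\mathbb N$ such that
$$\lambda x\text{ is a sum of profiles whenever }x\in\{0,\dots,g\}^{\ell},\ \ell\le k+1,\ \textstyle\sum x_i=\chi g.\tag{2}$$
Put $t=\lambda g$. In particular, a $(\chi,t)$-bottle whose parts lie in disjoint intervals is tileable. Choose
$$1/C\ll\varepsilon_0\ll\varepsilon_1\ll\dots\ll\varepsilon_{k+1}\ll\beta\ll1/t,1/k.$$
Put $a=n/\chi$ and $D=Cz(n)$. In part (a), every vertex has at most $a-D$ non-neighbours.

### Step 1: structure

Let $q\in\{0,\dots,k+1\}$ be largest such that there are disjoint sets $A_1,\dots,A_q$, each of size between $a-\varepsilon_qn$ and $a$, and each spanning at most $\varepsilon_qn^2$ edges. Counting vertices gives $q\le\chi$. Let $A_0$ be the set of remaining vertices, and put
$$\rho=\chi-q,\quad\omega_0=\rho,\quad\omega_1=\dots=\omega_q=1,\quad\varepsilon=\varepsilon_q^{1/3},\quad\eta=\varepsilon_{q+1}.$$
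Constants implicit in $O(\varepsilon)$ and $O(\varepsilon n)$ depend only on $k$ and $t$.

For $i\ge1$, a vertex $v\in A_i$ has at most $\varepsilon_qn+d(v,A_i)$ non-neighbours outside $A_i$. Thus at most $3\varepsilon_qn^2$ edges are missing between $A_i$ and its complement.

Call $v\in A_i$ *typical* if it has at most $\varepsilon n$ non-neighbours outside $A_i$ and, when $i\ge1$, at most $\varepsilon n$ neighbours inside $A_i$. If $\rho=0$, declare all of the at most $k\varepsilon_qn$ vertices of $A_0$ atypical. In total at most $\varepsilon n$ vertices are atypical.

For $i\ge1$ let $P_i=\{v:d(v,A_i)\le\beta n\}$. These sets are disjoint by the degree condition. Let $P_0$ be the rest. If $\rho=0$, empty $P_0$ by moving its vertices one at a time to a currently smallest $P_i$ with $i\ge1$. A part receiving a vertex ends with size less than $a+1$. The partition has the following properties.

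- **(P1)** Typical vertices of $A_i$ lie in $P_i$ and have at most $2\varepsilon n$ non-neighbours outside $P_i$. Also $\big||P_i|-\omega_ia\big|\le2\varepsilon n$.
- **(P2)** For $i\ge1$, every vertex outside $P_i$ has at least $(\beta-\varepsilon)n$ neighbours in $P_i$.
- **(P3)** Let $i\ge1$, and suppose that $\rho>0$ or $|P_i|\ge a+1$. Then every vertex of $P_i$ has at most $2\beta n$ neighbours inside $P_i$ and at most $2\beta n$ non-neighbours outside it.
- **(P4)** Every subset of $P_0$ of size at least $a-\eta n/2$ spans at least $\eta n^2$ edges, by the maximality of $q$.

Call a $k$-clique *balanced* if it has $\lceil\omega_i\rceil$ vertices in each $P_i$. After deleting any $O(\varepsilon n)$ vertices, the following hold.

- **(K1)** Every vertex lies in $\Omega(n^{k-1})$ balanced cliques.
- **(K2)** If $i\ge1$ and originally $|P_i|\ge a+1$, every edge in $P_i$ lies in $\Omega(n^{k-1})$ cliques with two vertices in $P_i$ and $\lceil\omega_l\rceil$ in each other $P_l$.
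- **(K3)** If $\rho>0$, there are $\Omega(n^{\lfloor\chi\rfloor+1})$ cliques with $\lfloor\rho\rfloor+1$ vertices in $P_0$ and one in each other part.

To see this, add typical vertices one at a time. By (P1)–(P3), there are at least $\beta n/2$ choices for a vertex in $P_l$ with $l\ge1$. There are at least $\sigma a-5\beta n$ choices in $P_0$ while fewer than $\lceil\rho\rceil$ vertices have been chosen there. For (K3) with integer $\rho$, start with $\rho-1$ vertices of $P_0$. They have at least $a-O(\varepsilon n)$ available typical common neighbours in $P_0$, so (P4) supplies the next two vertices.

### Step 2: balancing the parts

We remove tileable sets, writing $Z$ for their union so far. The *excess* of $P_i$ is
$$|P_i\setminus Z|-\omega_i(n-|Z|)/\chi.$$
The excesses sum to zero. Their initial values $d_i$ satisfy $|d_i|\le2\varepsilon n$.

A *transfer from $i$ to $j$* is a tileable set with $\omega_it+\lambda$ vertices in $P_i$, with $\omega_jt-\lambda$ in $P_j$, and with $\omega_lt$ in every other $P_l$. Removing it moves $\lambda$ units of excess from $P_i$ to $P_j$.

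Process the indices with $d_i\ge\lambda$ **in increasing order of $d_i$**. While $P_i$ has excess at least $\lambda$, remove a transfer from $i$ to some $j$ of negative excess. Necessarily $\omega_j>0$, and the new excess of $P_j$ is below $\lambda$. By the choice of order, throughout the processing of $i$ we have
$$|Z|\le(k+1)\chi t\,d_i=O(\varepsilon n).$$

We show that the next transfer exists. Colour each vertex by its part. If $i\ge1$, then $G[P_i]$ has minimum degree at least $d_i+D$. So (P3) gives
$$e(P_i\setminus Z)\ge a(d_i+D)/2-2\beta n|Z|\ge aD/2.$$
By (K2) and Lemma 6(b), the type $\tau$ of some clique as in (K2) is realisable in $G-Z$, even after deleting any further $\chi t$ vertices. If $i=0$, then (K3) and Lemma 6(a), with parts of size $\chi t+h$, give the same conclusion for a clique as in (K3).

In both cases $\tau$ has $\lfloor\omega_i\rfloor+1$ positions of colour $i$. So there is a vector $x$ with entries in $\{0,\dots,g\}$ such that, for every $l$,
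$$\sum_{u:\,\tau_u=l}x_u=\omega_lg+\mathbf 1_{l=i}-\mathbf 1_{l=j}.\tag{3}$$
By (2), $\lambda x$ is a sum of profiles. Realising them disjointly gives the transfer.

At the end every excess has absolute value at most $k\lambda$.

### Step 3: atypical vertices

While more than a suitable constant number of atypical vertices remain, apply (K1) and Lemma 6(a) to them. If $\rho>0$, shrink one of the resulting sets in $P_0$ to size $\sigma t$. We obtain a tileable set that contains an atypical vertex and has exactly $\omega_it$ vertices in each $P_i$. Remove it; the excesses do not change.

Finally, discard the boundedly many remaining atypical vertices. We have removed $O(\varepsilon n)$ vertices in all, and the remaining parts $P_i'$ have bounded excesses.

### Step 4: the remaining vertices

Cut $V(G)$ into boundedly many intervals (blocks) of size at most $\varepsilon n$, and delete all edges inside blocks. Up to a bounded remainder, we split each $P_i'$ with $\omega_i>0$ into *pieces* of size $\omega_it$.

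If $\omega_i\le1$, take any such sets lying within single blocks. If $\rho>1$, the pieces of $P_0'$ are $(\rho,t)$-bottles with each part inside a block, obtained from Lemma 7.

To check that the lemma applies, note that $|P_0'|=\rho a+O(\varepsilon n)$. A non-neighbourhood in $P_0'$ has at most $a+\varepsilon n$ vertices. By (P4), it either has fewer than $a-\eta n/2$ vertices or still spans at least $(\eta-\varepsilon)n^2$ edges. So $P_0'$ induces an $(O(\varepsilon),\eta/(3\chi))$-good graph.

After discarding boundedly many pieces, every part of positive weight has the same number $m\ge n/(2\chi t)$ of pieces. Every remaining vertex has at most $3\varepsilon n$ non-neighbours outside its own part. We group the pieces into $m$ completely joined tuples by adding one part at a time. At each stage the bipartite compatibility graph has minimum degree $m-O(\varepsilon n)\ge m/2$, so Hall's theorem applies.

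Each tuple forms a $(\chi,t)$-bottle whose parts lie in distinct blocks, and is therefore tileable. This proves (a).

For (b) we may assume that $n$ is large. Add $p=\lceil3\chi Cz(n)\rceil\le n$ universal vertices. By (1), part (a) applies. Deleting the copies that use new vertices leaves at most $C+hp$ vertices uncovered.

### The case $r=2$

The factor $z(n)$ was needed only for transfers from $i\ge1$. Let $u<v$ be the two positions of colour $i$ in $\tau$; these are the holes. Call a profile *thin* if its entry at $u$ or at $v$ is at most $1$. By the remark after Lemma 6, a large constant $D$ suffices to realise thin profiles.

It is therefore enough to find an integer vector $x$ that satisfies (3) and lies in the cone of thin profiles. There are finitely many cases, so we can choose $\lambda$ at the outset to make each such $\lambda x$ a sum of thin profiles.

**Suppose $k=2$.** Then $\tau$ has three positions, one of which has colour $j$. Choose $w\in\{u,v\}$ next to that position. Consider the vector with $0$ at $w$, with $g$ at the other position of colour $i$, and with $\sigma g$ at the position of colour $j$.

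By Lemma 4, this is a combination of profiles with total coefficient $\chi g/h\ge1$. They vanish at $w$, so they are positive at both other positions. In profiles of total coefficient $1$, move one vertex from the position of colour $j$ to $w$. This gives $x$.

**Suppose $k\ge3$.** By [FT, Proposition 11.4], $h/\chi$ is the smaller of the lengths of the longest independent initial and final intervals of $H$. Reversing all orders if necessary, we have an interval colouring $I_1<I_2$ with $|I_1|=h/\chi$. Choose the entries of $x$ outside $\{u,v\}$ in $[\sigma g-1,g]$, in accordance with (3).

If $(u,v)=(1,2)$, put $x_1=g$ and $x_2=1$. Then $hx/(\chi g)$ has sum $h$, first entry $|I_1|$ and second entry at most $1$. It is a convex combination of nonnegative integer vectors with these properties, and all of those are thin profiles.

Otherwise put $x_u=0$ and $x_v=g+1$. Write $x=x'+x''$, where $x'$ consists of the leftmost $g$ units. Some entry before $v$ is at least $\sigma g-1$, so $x_v''\ge\sigma g$. As $\chi>2$ and $g$ is large,
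$$\frac{x'_l}{g}+\frac{x''_l}{(\chi-1)g}\le1\qquad\text{for every }l.$$
The supports of the probability vectors $x'/g$ and $x''/((\chi-1)g)$ share at most one position. So they can be coupled with the first position always strictly before the second. Placing $I_1$ and $I_2$ at these positions gives a random thin profile with mean $hx/(\chi g)$. ∎

## 5. There are no divisibility obstructions

**Lemma 8.** *For every $M$ there is $C$ such that the following holds if $\delta(G)\ge(1-1/\hat\chi)n+Cz(n)$. Let $\phi$ map $V(G)$ to an abelian group and take at most $M$ values. If $\phi$ sums to zero on every copy of $H$, then $\phi$ is constant.*

Taking $\phi$ to be the indicator of a vertex shows that every vertex of such a graph lies in a copy of $H$.

*Proof.* Colour the vertices by $\phi$. We use three observations.

- **(O1)** If $N(x)$ contains a copy of $H$, then some vertex of that copy has colour $\phi(x)$. Indeed, $x$ can replace its predecessor or successor in the copy.
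- **(O2)** A realisable type of length $r+1$ is constant. To compare positions $i$ and $i+1$, insert an empty class after $V_i$, and then move the last vertex of $V_i$ into it.
- **(O3)** If $\chi<r$, a realisable type of length $r$ is constant. Indeed, by [FT, Corollary 8.6], for each $i<r$ two interval $r$-colourings differ only by moving one vertex from class $i$ to class $i+1$.

### Case A: $\hat\chi\ge r$

Put $a=n/r$, $D=Cz(n)$ and $\alpha_0=(r+1)^{-3}$, and take
$$1/C\ll1/C_1\ll\alpha\ll\mu\ll\varepsilon\ll1/h,1/M.$$
Every vertex has at most $a-D$ non-neighbours. Suppose that $\phi$ is not constant. Let $X$ be a smallest nonempty colour class and let $Y=V(G)\setminus X$, so $|X|\le n/2$. A clique is *crossing* if it meets both sides $X$ and $Y$.

Call an edge $uv$ *$\theta$-rich* if $|\overline N(u)\cup\overline N(v)|\le2a-\theta n$. We need two facts.

- **(R1)** For $j\le r$, a $j$-clique has at least $(r-j)a+jD$ common neighbours. If it contains a $\theta$-rich edge, it has at least $(r-j)a+\theta n$.
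- **(R2)** If an edge is not $\theta$-rich, the non-neighbourhoods of its ends have more than $a-\theta n$ vertices each and share fewer than $\theta n$. So in a $j$-clique with no $\theta$-rich edge, where $j\ge2$, the non-neighbourhoods cover at least $ja-j^2\theta n$ vertices.

In particular, every $(r+1)$-clique contains an $\alpha_0$-rich edge.

**A1: $|X|\le\varepsilon n$.** Here "rich" means $\alpha_0$-rich. By (R1), every rich edge extends to $\Omega(n^{r-1})$ cliques of order $r+1$ using only vertices of $Y$.

No $x\in X$ sends $C_1$ rich edges to $Y$. Otherwise Lemma 6(a) gives a copy of $H$ in $N(x)\cap Y$, contrary to (O1). Also, $X$ spans fewer than $C_1|X|z(n)$ rich edges, by Lemma 6(b) and (O2). Hence at most $2C_1nz(n)$ rich edges meet $X$, and some $x\in X$ lies in at most $3C_1z(n)\le D$ rich edges.

By (R1), this $x$ lies in at least $a^{r-1}D/r!$ cliques of order $r+1$ with no rich edge at $x$. Each contains a rich edge inside $N(x)$, and each such edge is counted at most $n^{r-2}$ times. So $N(x)$ spans $\Omega(nD)$ rich edges, of which at least $C_1nz(n)$ avoid $X$.

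By (R1), each of these lies in $\Omega(n^{r-2})$ cliques of order $r$ inside $N(x)\cap Y$. Lemma 6(b) gives a copy of $H$ there, contrary to (O1).

**A2: $e(X,Y)\ge\varepsilon^2n^2$.** By (R1) there are at least $3\mu n^r$ crossing $r$-cliques. For such a clique $Q$ and $w\in Q$, let $T(Q,w)$ be the set of common neighbours of $Q-w$ on the same side as $w$. At most $2\mu n^r$ cliques have $|T(Q,w)|<\mu n$ for some $w$. Call the other crossing $r$-cliques *sturdy*.

Call an edge *useful* if it is $\alpha$-rich and either is crossing or has at least $\alpha n$ common neighbours on the opposite side. By (R1), a useful edge lies in $\Omega(n^{r-1})$ crossing $(r+1)$-cliques.

We claim that if $Q$ is sturdy and $u$ is a common neighbour of $Q$, then $Q+u$ contains a useful edge. Suppose not. Then no crossing edge of $Q+u$ is $\alpha$-rich. No other edge of $Q$ is $\alpha$-rich either, since its common neighbourhood contains $T(Q,w)$ for some $w$ on the opposite side. By (R2), $Q$ has at most $r^2\alpha n$ common neighbours, and there is an $\alpha$-rich edge $uv$ with $v\in Q$ on the same side as $u$.

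Take $w\in Q$ on the opposite side. All but $r^2\alpha n$ vertices of $T(Q,w)$ lie in $\overline N(w)$. Since $uw$ is not $\alpha$-rich, fewer than $\alpha n$ of these lie in $\overline N(u)$. Thus $u$ and $v$ have at least $(\mu-r^2\alpha-\alpha)n\ge\alpha n$ common neighbours in $T(Q,w)$. So $uv$ is useful, which proves the claim.

There are at least $\mu n^rD$ pairs $(Q,u)$, and each edge lies in $Q+u$ for $O(n^{r-1})$ of them. So there are $\Omega(\mu nD)$ useful edges. Lemma 6(b) gives a non-constant realisable type, contrary to (O2).

**A3: $|X|>\varepsilon n$ and $e(X,Y)<\varepsilon^2n^2$.** Then $r=2$, since otherwise every vertex of $X$ has at least $n/6$ neighbours in $Y$. By averaging, $|X|\ge(1/2-\varepsilon)n$, and at least half of the vertices of $X$ have at most $2\varepsilon n$ neighbours in $Y$. These vertices have at most $2\varepsilon n$ non-neighbours in $X$.

Let $X'$ consist of those among them that are not among the first or last $\lceil n/20\rceil$ vertices of $X$. Then $|X'|\ge n/10$. Every vertex of $X$ has at least $D$ neighbours in $Y$, so some $y\in Y$ has at least $2h$ neighbours in $X'$. By symmetry, assume that $h$ of them, forming a set $A$, precede $y$.

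The last $\lceil n/20\rceil$ vertices of $X$ include a set $B$ of $h$ common neighbours of $A$. The complete bipartite graph with classes $A<B\cup\{y\}$ contains a copy of $H$ inside $X$. It also contains a copy consisting of $y$ and $h-1$ vertices of $X$. So $y$ has the colour of $X$, a contradiction.

### Case B: $\hat\chi<r$

Now $\hat\chi=\chi$ and $H$ has no local barrier. Any $r-1$ vertices have at least $\nu n$ common neighbours, where $\nu=1-(r-1)/\chi>0$. Take $\varepsilon\ll\nu$.

Let $Z$ be the set of vertices with at least $\varepsilon n$ neighbours of a colour different from their own. Each lies in $\Omega(n^{r-1})$ non-monochromatic $r$-cliques. By Lemma 6(a) and (O3), $|Z|$ is bounded.

Let $x$ be any vertex. There are $\Omega(n^r)$ cliques of order $r$ that avoid $Z\cup\{x\}$ and have at least $r-1$ vertices in $N(x)$. Refine the colouring by recording adjacency to $x$ and position relative to $x$. Lemma 6(a) gives completely joined $h$-sets $S_1<\dots<S_r$ outside $Z$. Each lies on one side of $x$, and all but at most one lie in $N(x)$. By (O3), $\phi$ takes a single value $c$ on their union, and $hc=0$.

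As $H$ has no local barrier, $x$ forms a copy of $H$ with $h-1$ vertices of this union. So $\phi(x)=c$. Thus every nonempty colour class contains a copy of $H$ and a vertex outside $Z$.

If $r\ge3$, every such class has at least $\delta(G)-\varepsilon n>n/2$ vertices, so there is only one. If $r=2$, then $1$ or $h$ is isolated in $H$; say $1$ is. The first vertex of $G$ can then serve as the first vertex of any copy, so it has the colour of every class. ∎

## 6. Proof of Theorem 1

Since $z(n)$ may be bounded, our absorbing structure must have bounded size.

Suppose that $\delta(G)\ge(1-1/\hat\chi)n$ and $n$ is large. As $\hat\chi>r-1$, every vertex lies in $\Omega(n^{r-1})$ cliques of order $r$. Consider $1$-frames with $\ell=r$, $t=h$ and a single colour. By Lemma 5 there is $c=c(H)>0$ such that a uniformly random frame satisfies:

- **(F1)** each vertex fits it with probability at least $c$;
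- **(F2)** each vertex lies in one of its sets $S_j$ with probability at most $1/(cn)$.

If a frame has hole $j$, then any $|V_j|$ fitting vertices form a copy of $H$ with fixed subsets of the sets $S_i$. Note that $1\le|V_j|<h$. A frame *avoids* $Z$ if all its sets $S_i$ do.

An *absorber* for a set $S$ is a set $A$, disjoint from $S$, such that both $A$ and $A\cup S$ are tileable.

**Lemma 9.** *There is $C'$ such that, if $\delta(G)\ge(1-1/\hat\chi)n+C'z(n)$, every $h$-set $S$ has an absorber of size at most $C'$.*

*Proof.* Let $M=\lceil4/c\rceil$ and $1/C'\ll1/K\ll1/M,1/h$. Call $x,y$ *linked* if, for every $Z$ with $|Z|\le K$, some $(h-1)$-set disjoint from $Z\cup\{x,y\}$ forms a copy of $H$ with each of $x$ and $y$.

**Classes.** Call a frame *popular* if at least $K+h+2$ vertices fit it. By (F1), all but at most $2(K+h+2)/c$ vertices have probability at least $c/2$ that the random frame is popular and fitted by them. Let $J$ be the graph of linked pairs on these vertices.

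Among any $M$ vertices of $J$, inclusion–exclusion gives two for which these events hold together with probability at least $1/M^2$. By (F2), these two are linked. So $J$ has independence number less than $M$.

Whenever a component of $J$ can be split into two or more components by deleting at most $K$ of its vertices, delete them. This happens fewer than $M$ times. Call the final components *classes*; there are fewer than $M$ of them.

Let $x\ne y$ lie in one class, and let $|Z|\le K/2$. A shortest $x$–$y$ path in the class whose interior avoids $Z$ is induced, so it has fewer than $2M$ vertices. Choose disjoint $(h-1)$-sets for its edges, avoiding $Z$ and the path. Together with the interior of the path they form a *connector*: a set $W$ of size at most $2Mh$, avoiding $Z\cup\{x,y\}$, such that $W+x$ and $W+y$ are tileable.

**The lattice.** The *index* of a subset of the union of the classes is its vector of intersection sizes with the classes. An index is *robust* if $K$ disjoint copies of $H$ have it. Let $\Lambda$ be the group generated by the robust indices.

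For each non-robust index, delete a maximal family of disjoint copies with that index. Let $G'$ be induced by what remains of the classes. It omits boundedly many vertices of $G$, and all its copies of $H$ have robust indices.

Map each vertex of $G'$ to the unit vector of its class modulo $\Lambda$. By Lemma 8 this map is constant. Since $G'$ contains $H$, every subset of $V(G')$ of size divisible by $h$ has its index in $\Lambda$.

**The absorber.** By the consequence of Lemma 8 noted after its statement, we can cover the vertices of $S$ in turn by disjoint copies whose other vertices lie in $V(G')\setminus S$. This gives $T\subseteq V(G')\setminus S$ of size $h(h-1)$ such that $S\cup T$ is tileable.

Write the index of $T$ as a difference of two sums of robust indices. There are finitely many possibilities for this index and for the set of robust indices. So the number of terms can be bounded in terms of $M$ and $h$ alone. As $K$ is large, there are disjoint tileable sets $B,B'$ avoiding $S\cup T$ such that $T\cup B$ and $B'$ have the same index.

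Pair the vertices of $T\cup B$ with those of $B'$ within classes. Choose disjoint connectors for the pairs, avoiding $S\cup T\cup B\cup B'$, and let $W$ be their union. Put $A=T\cup B\cup B'\cup W$. Then $A$ splits into the tileable sets $B'$ and $T\cup B\cup W$. Also $A\cup S$ splits into the tileable sets $S\cup T$, $B$ and $B'\cup W$. ∎

### The upper bound

Let $C_0$ be an integer constant for Theorem 2(a), and put $p=h^2C_0$. Let $h\mid n$ and $\delta(G)\ge(1-1/\hat\chi)n+Cz(n)$, with $C$ sufficiently large. We reserve three structures, whose total size is bounded independently of $C$.

**Companions.** Let $M=\lceil2h/c\rceil$ and $c_1=c/\big(2\binom Mh\big)$. Call an $h$-set *coherent* if all its vertices fit the random frame simultaneously with probability at least $c_1$. By (F1), at least $h$ of any $M$ given vertices fit with probability at least $c/2$. So every $M$-set contains a coherent set.

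Successively reserve sets $W_1,\dots,W_{C_0}$, each a maximal set of unreserved vertices containing no coherent set. Each has fewer than $M$ vertices. Every vertex $v$ outside their union forms a coherent set with $h-1$ vertices of each $W_j$. Put $\xi=cc_1/2$. By (F2), every such $v$ satisfies:

$(*)$ For every $j$ and every $Z$ with $|Z|\le\xi n$, some copy of $H$ contains $v$ and has all its other vertices in $W_j$ or outside $Z$.

**Exchange copies.** We reserve $p$ layers of copies of $H$, each copy having one *marked* vertex. A vertex is *served* by a layer if it can replace the marked vertex of some copy in that layer, so that the resulting set still spans $H$.

To build a layer, let $U$ be the set of unreserved vertices that it does not yet serve. While $|U|>\xi n/(2hp)$, (F1) and (F2) give a frame that avoids all reserved vertices and is fitted by at least $c|U|/2$ vertices of $U$. Reserve a copy formed from this frame and some of these fitting vertices, and mark one of the latter. The other fitting vertices are now reserved or served. So each layer is finished after boundedly many rounds.

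Let $Z_0$ be the union of the final sets $U$ of all layers. Then $|Z_0|\le\xi n/(2h)$.

**Absorbers.** Let $W$ consist of $\bigcup W_j$ and all marked vertices. For every $h$-subset of $W$ in turn, reserve an absorber by applying Lemma 9 after deleting all other reserved vertices.

**Completing the tiling.** By Theorem 2(a), the unreserved vertices have a tiling $\mathcal T$ that misses only $v_1,\dots,v_m$, where $m\le C_0$.

For each $j\le m$, use $(*)$ with $W_j$ to cover $v_j$. Here $Z$ consists of the reserved vertices, all the $v_i$, the copies already chosen, and the tiles of $\mathcal T$ that meet $Z_0$. Thus $|Z|\le\xi n/2+O(1)$.

Remove from $\mathcal T$ the tiles meeting these new copies. This uncovers at most $p$ vertices, none of them in $Z_0$. Exchange the $j$th of them for a marked vertex in layer $j$, and add all the exchange copies to the tiling.

Apart from the absorbers, the uncovered vertices now form a subset of $W$. Its size is divisible by $h$. Split it into $h$-sets, tile each together with its absorber, and tile the other absorbers on their own. The result is a perfect $H$-tiling.

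### The lower bound

By [FT, Corollaries 2.2 and 2.4], $\delta_<(H,n)\ge(1-1/\chi)n$ always, and $\delta_<(H,n)>(1-1/r)n$ if $H$ has a local barrier.

If $r=2$ and neither $1$ nor $h$ is isolated, every split of $[h]$ into two nonempty intervals is crossed by an edge. As in [BLT], take two consecutive disjoint cliques whose sizes are within $1$ of $n/2$ and not divisible by $h$. This shows $\delta_<(H,n)\ge n/2-1$. ∎

## 7. Proof of Theorem 3

Let $F$ be as in the theorem.

**Lemma 10.** *For all large $m$ there is an $F$-free ordered graph on exactly $m$ vertices with minimum degree at least $\mathrm{ex}_<(m,F)/(8m)$.*

*Proof.* An extremal graph has a subgraph $G_0$, on $m'\le m$ vertices, with minimum degree at least $d=\lceil\mathrm{ex}_<(m,F)/m\rceil$. Select each of its vertices with probability $1/4$. For each vertex with fewer than $d/8$ selected neighbours, add $d$ of its neighbours. By Chernoff's bound, the expected size of the resulting set is at most $m'(1/4+de^{-d/32})\le m'/2$.

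So some set of at most $m'/2$ vertices contains at least $d/8$ neighbours of every vertex of $G_0$. Its supersets induce graphs of minimum degree at least $d/8$ of every order from $\lfloor m'/2\rfloor$ to $m'$. Write $m$ as a sum of such orders, and place the corresponding graphs one after another. ∎

Put $d=\lfloor c\,\mathrm{ex}_<(n,F)/n\rfloor$, where $c>0$ is small in terms of $h$. By Lemma 10 and the monotonicity of $\mathrm{ex}_<(n,F)/\binom n2$, for every $m\in[n/h,n]$ there is an $F$-free graph on $m$ vertices with minimum degree at least $3rd$. Call it a *filler*.

### The graphs

Let $w=|V(F)|$, and take sets $B_1<\dots<B_r$ of size $w$. Place $F$ with its left class in $B_1$ and its right class in $B_2$, avoiding the first vertex of $B_1$. For $2\le i<r$, add a *link*: an edge from the last vertex of $B_i$ to the first vertex of $B_{i+1}$.

- Call this graph $H_1$.
- Obtain $H_3$ from $H_1$ by inserting one isolated vertex between each two consecutive sets $B_i$.
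- Obtain $H_2$ from $H_3$ by joining its first and last vertices.

An edge of $F$ and the $r-2$ links force $r-1$ different cuts. So all three graphs have interval chromatic number $r$.

Consider the edges between two independent intervals $I<J$. If one of them belongs to $F$, then $J$ meets $B_2$ and cannot reach $B_3$, so all of them belong to $F$. Otherwise there is at most one edge. Taking $I=B_1$ and $J=B_2$ gives $F$ itself. Hence $z_H(n)=1+\mathrm{ex}_<(n,F)/n$ for all three graphs. The same clearly holds for $H=K_r(s)$ with $F=K_{s,s}$. Theorem 1 therefore gives all the upper bounds.

Put $s=w$ for $H_1$, and $s=w+1$ for $H_2$ and $H_3$. For $K_r(s)$ put $w=s$. In all four cases $h=(r-1)s+w$, and the following holds.

**(S)** Vertex $2s+1$ has a neighbour $p\le2s$ such that $H[\{1,\dots,p\}]$ contains $F$.

Every permutation of $(s,\dots,s,w)$ is a profile, so $\chi\le h/s$. By (S), the first two entries of any profile sum to at most $2s$. Lemma 4, applied to $(1,\dots,1,\sigma)$, then gives $2/\chi\le2s/h$. Thus $\chi=h/s$. This equals $r$ for $H_1$ and $K_r(s)$, which are in case (i). It equals $r-1/s$ for $H_2$ and $H_3$.

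Since $\chi_<(H_2-1)=r$, every interval $(r+1)$-colouring of $H_2$ with first class $\{1\}$ has $h$ in its last class. So $H_2$ is in case (ii). In $H_3$, the first vertex, the last vertex and the inserted vertices are isolated. They provide an isolated singleton class in each of the $r+1$ positions. So $H_3$ is in case (iii).

### A space barrier

Take $U_1<U_2<U_3$ on $n$ vertices, with
$$|U_1|=sn/h+2d,\qquad|U_2|=sn/h-d.$$
Join all pairs in different sets. Put a filler on $U_1$, leave $U_2$ independent, and make $U_3$ a clique. Then $\delta(G)\ge(1-1/\chi)n+d$.

Suppose a copy of $H$ had its vertex $2s+1$ in $U_1\cup U_2$. Since $U_2$ is independent, the vertex $p$ from (S) would lie in $U_1$. The filler would then contain $F$.

So every copy has at most $2s$ vertices in $U_1\cup U_2$, a set of size $2sn/h+d$. A tiling has at most $n/h$ copies, so it misses at least $d$ vertices. This proves the statement about uncovered vertices for all four graphs. It also proves the lower bound on $\delta_<$ for $H_1$, $H_3$ and $K_r(s)$, where $\hat\chi=\chi$.

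### A covering barrier for $H_2$

Here $\hat\chi=r$. Take $\{x\}<U_1<\dots<U_r$ on $n$ vertices, with $|U_i|=\lfloor n/r\rfloor-d-1$ for $i\ge2$. Join all pairs in different sets, except that $x$ has no neighbour in $U_r$. Put a filler on $U_1$, and leave the other sets independent. Since $|U_1|\le n/r+(r-1)(d+2)$, we have $\delta(G)\ge(1-1/r)n+d$.

Suppose a copy of $H_2$ contains $x$. Then $x$ is its first vertex, so its last vertex is not in $U_r$, and the whole copy avoids $U_r$.

For $2\le i<r$, if $B_{i+1}$ lies in $U_1\cup\dots\cup U_i$, then the link and the independence of $U_i$ force $B_i$ into $U_1\cup\dots\cup U_{i-1}$. Descending from $i=r-1$ gives $B_2\subseteq U_1$. As $F$ avoids the first vertex of $H_2$, the filler contains $F$, a contradiction.

So $x$ lies in no copy of $H_2$, and $\delta_<(H_2,n)>(1-1/r)n+d$. ∎
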